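# A short proof of the twisted local trace formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Arthur [A3] proved the local trace formula for connected reductive groups. Waldspurger extended it to twisted spaces with a character ([MW, Ch. 1]; Theorem 5.1 and Proposition 5.2 of the 2012 preprint). His is the only proof I know.

That proof truncates by a characteristic function and takes Arthur's asymptotic inner product formula as an input. The twisted cutoff does not fit that formula. Bridging the two requires the combinatorics of [LW] and occupies most of a section of 26 parts. Over $p$-adic fields, a calculus of exponential polynomials on lattices is also needed.

**What is new** here is the proof. We use one smooth cutoff that is constant in the normal directions near every subspace $\mathfrak a_L$ and every twisted subspace $\mathfrak a_{\tilde L}$. This has three effects.

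1. The same cutoff fits the untwisted inner product and the twisted weights. The twisted combinatorics reduces to restricting a function to a subspace (Lemma 2(d)). None of the functions $\tau,\hat\tau,\Gamma,\tilde\sigma$ is needed.
2. Over every local field of characteristic zero, the truncated integral is a polynomial in one real variable $t$, up to $O(1/t)$.
3. The inner product formula has a short proof (§6), so we assume neither it nor the untwisted trace formula.

No result of [MW] is used. The inputs are listed in §3.

The plan of computing a truncated integral in two ways is Arthur's, as is the use of constant terms in §6. The sign computation and the final bookkeeping follow [A3] and [MW]. The proof of Lemma 2(c) is a localization argument in the spirit of Brion [B]; see also [FL].

## 2. The theorem

### Notation

Let $F$ be a local field of characteristic zero and $G$ a connected reductive $F$-group. Let $\tilde G$ be a twisted space under $G$ with an $F$-point, and write $\gamma g=\mathrm{ad}_\gamma(g)\gamma$. Assume that the induced automorphism of the centre has finite order. We identify groups with their $F$-points. Let $\omega$ be a unitary character of $G$, trivial on the central elements fixed by that automorphism.

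Fix a minimal parabolic pair $(P_0,M_0)$, with normalizer $\tilde M_0$ in $\tilde G$, and a maximal compact subgroup $K$ in good position. Fix $\gamma_0\in\tilde M_0$ and put $\theta=\mathrm{ad}_{\gamma_0}$. For archimedean $F$, choose $\gamma_0$ with $\theta K=K$.

All Levi subgroups $L$ contain $M_0$; a Levi space $\tilde L$ need not contain $\tilde M_0$. Let $W^L$ be the Weyl group, represented in $K$. Put $W=W^G$ and $\tilde W^L=N_L(\tilde M_0)/M_0$. The symbols $A_M,\mathfrak a_M,H_P,\mathcal P(M)$ and their twisted versions have their usual meanings [LW], and $a_{\tilde L}=\dim\mathfrak a_{\tilde L}$.

Give $\mathfrak a_0=\mathfrak a_{M_0}$ a Euclidean structure invariant under $W$ and $\theta$. A subspace $V$ carries Lebesgue measure, $iV^*$ the dual measure, and $\hat\phi(\Lambda)=\int_V\phi(H)e^{\Lambda(H)}dH$. On $A=A_M$ or $A_{\tilde M}$ we use the measure for which Poisson summation reads
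$$\int_A\xi(a)\phi(H(a))\,da=\sum_{\Lambda:\ e^{\Lambda\circ H}=\xi}\hat\phi(\Lambda)\tag{1}$$
for unitary characters $\xi$. Other measures on the spaces $V$ rescale both sides of the theorem equally.

Measures on Levi and unipotent subgroups satisfy $dl=\delta_P(m)\,d\bar u\,dm\,du$ on big cells. Each $K\cap L$ has mass 1. Hermitian products are linear in the second variable.

### Families

Let $V=\mathfrak a_M$ or $\mathfrak a_{\tilde M}$. The root hyperplanes cut $V$ into chambers $V_P$ and intersect in $V_0=\mathfrak a_G$ or $\mathfrak a_{\tilde G}$. Let $q_P(\Lambda)$ be the product of the $\Lambda(\alpha^\vee)$ over the simple coroots of $P$, divided by the covolume of their lattice.

A *family* on $V$ is a collection of smooth functions $c_P$ on $iV^*$, where those of adjacent chambers agree on the separating hyperplane [A1]. Put $c_V=\sum_Pc_P/q_P$.

Let $q$ be the product of one coroot for each hyperplane. Then $qc_V$ vanishes on each hyperplane, since its terms cancel there in adjacent pairs. Division by a linear form costs one derivative, so $c_V$ is smooth and
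$$|c_V(\Lambda)|\ll\max\{|\partial^jc_P(\Lambda')|:\ |j|\le\deg q,\ |\Lambda'-\Lambda|\le1\}.\tag{2}$$
If $M\subset L$, a family on $\mathfrak a_M$ restricts to a family $c|_E$ on $E=\mathfrak a_{\tilde L}$. Its member at $\tilde Q$ is $c_P|_{iE^*}$, for any $P\subset Q$.

### The geometric side

Let $f_1,f_2\in C_c^\infty(\tilde G)$. For $x,y\in G$ put $Y_P=H_P(x)-H_{\bar P}(y)$. Let $v_{\tilde M}(x,y)=c_V(0)$ for the family $c_{\tilde P}=e^{-\Lambda(Y_P)}$ on $V=\mathfrak a_{\tilde M}$.

For a maximal twisted torus $\tilde T$, write $\theta$ also for its automorphism of $T$. Put $W^M(\tilde T)=N_M(\tilde T)/T$ and $D(\gamma)=|\det(1-\mathrm{ad}_\gamma)_{\mathfrak g/\mathfrak t^\theta}|_F$. Define
$$\begin{aligned}J_{\rm geom}=\sum_{\tilde M\supset\tilde M_0}&\frac{|\tilde W^M|}{|\tilde W^G|}(-1)^{a_{\tilde M}-a_{\tilde G}}\sum_{\tilde T}\frac{\mathrm{vol}(A_{\tilde M}\backslash T^\theta)}{|W^M(\tilde T)|}\int_{\tilde T/(1-\theta)T}D(\gamma)\\&\times\iint_{(T^\theta\backslash G)^2}\overline{f_1(x^{-1}\gamma x)}f_2(y^{-1}\gamma y)\,\omega(x^{-1}y)\,v_{\tilde M}(x,y)\,dx\,dy\,d\gamma.\end{aligned}$$
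Here $\tilde T$ runs over the $M$-classes of elliptic maximal twisted tori of $\tilde M$ with $\omega|_{T^\theta}=1$. The measure $d\gamma$ comes locally from $T^\theta$.

### The spectral side

Let $\Pi_2(M)$ be the discrete series of $M$. It is a union of orbits $\{\sigma_\lambda:\lambda\in i\mathfrak a_M^*\}$, with measure $d\sigma$ locally equal to $d\lambda$. We realize the induced representations $I_P(\sigma_\lambda)$ on functions on $K$.

Fix normalizations $J_{P'|P}=r_{P'|P}R_{P'|P}$ of the intertwining operators, as in (F1) below. Here $r_{P'|P}=\prod r_\alpha$, over the reduced roots positive for $P$ and negative for $P'$. For a parabolic $Q\supset M$, let $r_Q$ be the product of the $r_\alpha$ over the reduced roots in $U_Q$.

For $\gamma\in\tilde G$ normalizing $M_0$, put $\sigma^\gamma=\omega^{-1}\cdot(\sigma\circ\mathrm{ad}_\gamma)$. A positive multiple of $\phi\mapsto(\omega\phi)\circ\mathrm{ad}_\gamma^{-1}$ is a unitary map $N_\gamma:I_S(\sigma^\gamma)\to I_{\mathrm{ad}_\gamma S}(\sigma)$.

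Now let $\gamma$ represent $\tilde w\in\tilde W(M)=N_{\tilde G}(M)/M$, and let $S\in\mathcal P(M)$. Put $U_\gamma(\sigma)=R_{S|\mathrm{ad}_\gamma S}(\sigma)N_\gamma$. We say that $\tilde w$ *fixes* $\sigma$ if there is a unitary isomorphism $A:\sigma\to\sigma^\gamma$. In that case
$$\tilde\pi(x\gamma)=I_S(\sigma,x)\,U_\gamma(\sigma)A$$
is an $\omega$-representation of $\tilde G$.

Let $\tilde L$ be a Levi space with $L\supset M$. The reduced roots in $L$ with $r_\alpha(\sigma)=\infty$ form a root system, with Weyl group $W_0^L(\sigma)$. For $\tilde w\subset\tilde L$ fixing $\sigma$, let $\mathrm{sgn}_\sigma(\tilde w)=(-1)^n$, where $n$ counts the positive roots of this system that $\tilde w$ makes negative.

A *triple* $\tau=(M,\sigma,\tilde r)$ has as last entry a $W_0^L(\sigma)$-coset of such $\tilde w$. It determines $\tilde\pi$ up to a scalar of modulus 1. It is *discrete* if some $\tilde w\in\tilde r$ has fixed space $\mathfrak a_M^{\tilde w}=\mathfrak a_{\tilde L}$. It is *inessential* if conjugation by some operator from the $R$-group of $\sigma$ in $L$ multiplies $\tilde\pi$ by a scalar $\ne1$.

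Let $i\mathfrak a^*_{\tilde L,F}$ be the quotient of $i\mathfrak a_{\tilde L}^*$ dual to $H_{\tilde L}(L)$. The group $\Gamma=W^L\times i\mathfrak a^*_{\tilde L,F}$ acts on triples, with finite stabilizers $\Gamma_\tau$. Put
$$\iota(\tau)=\frac1{|W_0^L(\sigma)|}\sum_{\tilde w\in\tilde r,\ \mathfrak a_M^{\tilde w}=\mathfrak a_{\tilde L}}\frac{\mathrm{sgn}_\sigma(\tilde w)}{|\det(1-\tilde w)_{\mathfrak a_M/\mathfrak a_{\tilde L}}|},\qquad n(\tau)=\frac{|\Gamma_\tau|}{|W^M||W_0^L(\sigma)|}.$$
In [MW], $n(\tau)$ is written $|\mathbf{Stab}(\Gamma,\tau)|$.

Choose $\tilde P\in\mathcal P(\tilde L)$ and $S\subset P$. For $\tilde Q\in\mathcal P(\tilde L)$ put $S_Q=(S\cap L)U_Q$, abbreviate the index $S_Q|S$ to $Q|P$, and let $\mu_{Q|P}=|r_{Q|P}|^{-2}$. On $E=\mathfrak a_{\tilde L}$ define
$$\mathcal M_Q(\Lambda)=\frac{\mu_{Q|P}(\sigma_{\Lambda/2})}{\mu_{Q|P}(\sigma)}J_{Q|P}(\sigma)^{-1}J_{Q|P}(\sigma_\Lambda),\qquad\mathcal J_Q=\overline{\mathrm{tr}(\mathcal M_{\bar Q}\tilde\pi(f_1))}\;\mathrm{tr}(\mathcal M_Q\tilde\pi(f_2)).$$
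Then $J_{\tilde L}(\tau)=\mathcal J_E(0)$ is defined almost everywhere on each $\Gamma$-orbit. Finally,
$$J_{\rm spec}=\sum_{\tilde L\supset\tilde M_0}\frac{|\tilde W^L|}{|\tilde W^G|}(-1)^{a_{\tilde L}-a_{\tilde G}}\sum_\tau\frac{\iota(\tau)}{n(\tau)}\int_{i\mathfrak a^*_{\tilde L,F}}J_{\tilde L}(\tau_\lambda)\,d\lambda,$$
where $\tau$ runs over the $\Gamma$-orbits of essential discrete triples.

**Theorem** (Waldspurger). *For all $f_1,f_2\in C_c^\infty(\tilde G)$, both expressions converge absolutely, and $J_{\rm geom}=J_{\rm spec}$.*

Until the last step of §8, the $f_i$ are $K$-finite on both sides. This is automatic for $p$-adic $F$.

## 3. Standard inputs

A function is *tame* if it is smooth and each derivative has polynomial growth. In estimates, $\sigma=\sigma^0_\lambda$ runs over a fixed orbit and vectors lie in a fixed finite set of $K$-types. The constants $\varepsilon>0$ and $N$ may change from line to line.

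**(F1) Normalization** [A2, §§2–4], [W, IV–V]. The $R_{P'|P}(\sigma)$ are unitary, transitive, compatible with $W$ and with induction in stages, and tame in $\lambda$.

Each $r_\alpha$ is a meromorphic function of $\lambda(\alpha^\vee)$. It is periodic for $p$-adic $F$ and a quotient of products of Gamma functions otherwise. On the imaginary axis, $r_{-\alpha}=\overline{r_\alpha}$, the poles are simple, and $1/r_\alpha$ is regular of polynomial growth.

Consequently, a quotient of two such functions of the same variable is tame if it has constant modulus on that axis (use Stirling's formula in the archimedean case). In particular, $r_P/r_S$ is tame for $P,S\in\mathcal P(M)$.

**(F2) Plancherel theorem** [HC], [W]. Let $m(\sigma)=d(\sigma)|r_S(\sigma)|^{-2}$, where $d(\sigma)$ is the formal degree. For $\phi,\psi\in C_c^\infty(G)$,
$$\int_G\bar\phi\psi=\sum_M\frac{|W^M|}{|W|}\int_{\Pi_2(M)}\mathrm{tr}\big(I_S(\sigma,\phi)^*I_S(\sigma,\psi)\big)m(\sigma)\,d\sigma.$$
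If $\phi$ is $K$-finite, then $I_S(\sigma,\phi)$ vanishes outside finitely many orbits. It is smooth in $\lambda$, and Schwartz for archimedean $F$.

A wave packet $\int\beta(\lambda)(v,I_S(\sigma,g)u)m(\sigma)\,d\lambda$ with $\beta\in C_c^\infty$ lies in $L^2(G)$. Two wave packets are orthogonal if no $\sigma$ occurring in one is $W$-conjugate to a $\sigma$ occurring in the other.

**(F3) Constant terms** (Harish-Chandra; see [A3, Lemmas 1.1 and 7.1], [W, VI.2]). Let $j^G(a)$ be the Jacobian of the Cartan decomposition at a dominant $a\in M_0$, and put $H=H_{M_0}(a)$. For unit vectors $u,v$,
$$j^G(a)\ll\delta_{P_0}(a),\qquad(v,I_S(\sigma,a)u)\ll\delta_{P_0}(a)^{-1/2}(1+|H|)^N.$$
Let $Q=LU_Q\supset P_0$, and define $\kappa$ by $dg=\kappa\,dl\,du\,dk$. Fix $\delta>0$ and suppose that $\alpha(H)\ge\delta|H|$ for the roots in $U_Q$. Then
$$j^G(a)=\kappa^2\delta_Q(a)j^L(a)+O\big(\delta_{P_0}(a)e^{-\varepsilon|H|}\big).$$
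Moreover, up to $O\big((1+|\lambda|)^N\delta_{P_0}(a)^{-1/2}e^{-\varepsilon|H|}\big)$, the coefficient $(v,I_S(\sigma,a)u)$ equals
$$\kappa^{-1}\delta_Q(a)^{-1/2}\sum_s\Big((J_{P'U_Q|sS}\,sv)|_{K\cap L},\ I^L_{P'}(s\sigma,a)\,(J_{P'\bar U_Q|sS}\,su)|_{K\cap L}\Big).$$
Here $s\in W^L\backslash W$ satisfies $sM\subset L$, and $P'=sS\cap L$.

**(F4) Geometry.**

- The Cartan projection $h:G\to\mathfrak a_0$ satisfies $|h(xgy)-h(g)|\le|h(x)|+|h(y)|$ [Ka, Lemma 2.3].
- Norms on affine varieties pull back to norms under finite morphisms. For a torus $T'\subset G$, the function $\inf_{z\in T'}\|zx\|$ is bounded by a constant times a power of the norm of $x$ in $T'\backslash G$ [Ko, Propositions 18.1 and 18.3].
- Weyl's formula is
$$\int_{\tilde G}f=\sum_{\tilde M\supset\tilde M_0}\frac{|\tilde W^M|}{|\tilde W^G|}\sum_{\tilde T\text{ ell.}}\frac1{|W^M(\tilde T)|}\int_{\tilde T/(1-\theta)T}D(\gamma)\int_{T^\theta\backslash G}f(x^{-1}\gamma x)\,dx\,d\gamma.$$
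- For $f\in C_c^\infty(\tilde G)$, the inner integral has relatively compact support in $\gamma$ and is $O(D(\gamma)^{-1/2})$. By descent to the centralizer of a semisimple point, this bound is Harish-Chandra's bound on Lie algebras.

## 4. Flat cutoffs

Write $p_E$ for orthogonal projection onto a subspace $E$. Call $\chi$ *$r$-flat along $E$* if $\chi(H)=\chi(p_EH)$ whenever $\mathrm{dist}(H,E)\le r$. Call it *flat along $E$* if this holds for some $r>0$. Put $\chi_t(H)=\chi(H/t)$.

**Lemma 1.** *There is a $W$-invariant $\chi^\circ\in C_c^\infty(\mathfrak a_0)$, with values in $[0,1]$ and equal to 1 near 0, that is flat along every $\mathfrak a_L$ and every $\mathfrak a_{\tilde L}$.*

*Proof.* List these subspaces, their intersections and $\{0\}$ by increasing dimension as $E_0=\{0\},E_1,\dots$. Start with a bump function equal to 1 near 0.

Suppose $\chi$ is flat along $E_i$ for $i<j$, and let $E=E_j$. For $i<j$, the space $E\cap E_i$ occurs earlier in the list, so $\chi\circ p_E-\chi$ vanishes within a fixed distance of it. Replace $\chi$ by
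$$\chi+\beta(H-p_EH)\,(\chi\circ p_E-\chi),$$
where $\beta$ is a bump function equal to 1 near 0. The result is flat along $E$.

A point close to both $E$ and $E_i$ is close to $E\cap E_i$. So if $\beta$ has small support, nothing changes near any $E_i$ with $i<j$. At the end, average over $W$. ∎

Let $V=\mathfrak a_M$ or $\mathfrak a_{\tilde M}$. Let $\chi\in C_c^\infty(V)$ be $r$-flat along all intersections of root hyperplanes. A polynomial $p(\Lambda)$ defines a differential operator $p(-\partial)$, whose Fourier transform is multiplication by $p$.

The operator $q_P(-\partial)$ contains the normal derivative to each wall of $V_P$. Hence $q_P(-\partial)\chi$ vanishes within distance $r$ of these hyperplanes, and
$$\nu_P=1_{V_P}\cdot q_P(-\partial)\chi$$
lies in $C_c^\infty(V)$. For a family $c$, define
$$\Phi[c,\chi]=\sum_Pc_P\,\hat\nu_P/q_P.$$

**Lemma 2.** *Let $c$ be a tame family and $t\ge1$.*

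**(a)** *$(\hat\nu_P)$ is a family, and $\hat\nu_P(0)=\int_{V_0}\chi$. In particular, $\Phi[c,\chi]$ is smooth.*

**(b)** *For every $N$, $\Phi[c,\chi_t](\Lambda)\ll t^{\dim V}(1+t|\Lambda|)^{-N}$. The value $\Phi[c,\chi_t](0)$ is a polynomial in $t$ that depends only on the $(\dim V)$-jet of $c$ at 0. Its coefficient of $t^{\dim V_0}$ is $c_V(0)\int_{V_0}\chi$.*

**(c)** *Suppose $c_P(\Lambda)=p_P(\Lambda)e^{\Lambda(Y_P)}$, with $p_P$ polynomial and $|Y_P|<r$. Then there is a smooth function $c*\chi$ equal to $p_P(-\partial)\chi(H-Y_P)$ on each $\overline{V_P}$. Its Fourier transform is $\Phi[c,\chi]$.*

**(d)** *Let $V=\mathfrak a_M$, $\chi=\chi^\circ|_V$, and $E=\mathfrak a_{\tilde L}$ with $M\subset L$. Let $E^\perp\subset V^*$ be the annihilator of $E$. Then*
$$\int_{iE^\perp}\Phi[c,\chi_t](\Lambda)\,d\Lambda=\Phi[c|_E,\chi_t|_E](0)+O(1/t).$$

*The implied constants depend linearly on bounds $C_j$ in estimates $|\partial^jc_P|\le C_j(1+|\Lambda|)^k$, for fixed $k$ and finitely many $j$.*

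*Proof.* (a) Let $V'$ be the hyperplane of a wall of $V_P$, with inward unit normal $n$. The wall is a chamber $V'_Q$ of $V'$. We have $q_P(\Lambda)=\Lambda(n)q'(\Lambda)$, where $q'$ restricts to $q_Q$.

For $H\in V'$, the integral $\int\nu_P(H+sn)\,ds$ is the value of $q'(-\partial)\chi$ where the line enters $V_P$, minus its value where the line leaves. This function vanishes on all the other walls. By flatness, the integral is therefore $1_{V'_Q}\,q_Q(-\partial)(\chi|_{V'})=\nu_Q$, evaluated at $H$.

So $\hat\nu_P$ restricts to $\hat\nu_Q$, whichever side of the wall $V_P$ lies on. The value at 0 follows by induction on $\dim V$.

(b) Rescaling gives
$$\Phi[c,\chi_t](\Lambda)=t^{\dim V}\,\Phi[c(\cdot/t),\chi](t\Lambda)=t^{\dim V_0}\big(c\cdot\hat\nu(t\,\cdot)\big)_V(\Lambda).\tag{3}$$
The middle expression and (2) give the bound, since $\hat\nu_P$ is Schwartz. For any family $d$ we have $d_V(0)=\sum_Pd_P^{(k)}/q_P$, where $d_P^{(k)}$ is the Taylor component of degree $k=\dim V/V_0$. Applied to the last expression in (3), this gives the other assertions.

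(c) Write $c_P(-\partial)$ for the operator in the statement. Near a hyperplane $V'$, flatness shows that $c_P(-\partial)\chi$ depends only on $c_P|_{iV'^*}$. So the formulas for adjacent chambers agree near the separating hyperplane. The chambers around any point are linked through hyperplanes containing that point. Hence $c*\chi$ is smooth.

Since $q_P(-\partial)\chi$ vanishes within distance $r$ of the walls of $V_P$,
$$q(-\partial)(c*\chi)=\sum_P(qc_P/q_P)(-\partial)\,\nu_P.$$
Take Fourier transforms and divide by $q$.

(d) First let $c$ be polynomial. By (c) and Fourier inversion, the left side is $\int_Ec*\chi_t$. Flatness along $E$ gives
$$(c*\chi_t)|_E=(c|_E)*(\chi_t|_E).$$
By (c) on $E$, the integral of this function is exactly $\Phi[c|_E,\chi_t|_E](0)$.

The Taylor polynomials of a family form a family. We may therefore assume that $c$ vanishes to order $N>\dim V+\deg q$ at 0. The main term is then zero by (b). The derivatives of $c(\Lambda/t)$ of order at most $\deg q$ are $O(t^{-N}(1+|\Lambda|)^{N'})$. By (2) and (3), the left side is $O(t^{\dim E-N})$. ∎

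We now define the truncated integral. Put $v_0=\int_{\mathfrak a_{\tilde G}}\chi^\circ>0$ and
$$\mathcal K(g)=\omega(g)\int_{\tilde G}\overline{f_1(\gamma)}f_2(g^{-1}\gamma g)\,d\gamma,\qquad J_t=\int_G\chi^\circ_t(h(g))\,\mathcal K(g)\,dg.$$
We show in two ways that $J_t$ is a polynomial in $t$ plus $O(1/t)$. That polynomial is unique, and we compare its coefficients of $t^{a_{\tilde G}}$.

## 5. The geometric expansion

Let $\tilde T$ be elliptic in $\tilde M$. Choose representatives $x,y$ of classes in $A_{\tilde M}\backslash G$ that minimize $|h(x)|$ and $|h(y)|$. Put $\ell=1+|h(x)|+|h(y)|$.

**Lemma 3.** *For every $N$,*
$$\int_{\tilde T/(1-\theta)T}D(\gamma)\iint_{(A_{\tilde M}\backslash G)^2}|f_1(x^{-1}\gamma x)f_2(y^{-1}\gamma y)|\,\ell^N\,dx\,dy\,d\gamma<\infty.$$

*Proof.* Let $T'$ be the identity component of the algebraic group $T^\theta$. The relevant $\gamma$ are represented by compact subsets of finitely many cosets $T'\gamma_1$.

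Over the affine open set where the Weyl discriminant is nonzero, consider the morphism
$$T'\gamma_1\times T'\backslash G\to\tilde G,\qquad(\gamma,x)\mapsto x^{-1}\gamma x.$$
It is étale and surjective. Its geometric fibres are free orbits of the finite group $N_G(T'\gamma_1)/T'$, so it is finite.

As $T'/A_{\tilde M}$ is compact, the norm statements in (F4) give $\ell\ll1+|\log D(\gamma)|$ on the support of the integrand. Now use the bound on orbital integrals and the local integrability of $|\log D|^N$. ∎

Let $e^Y$ be the family $e^{\Lambda(Y_P)}$ on $\mathfrak a_{\tilde M}$, and put
$$u_t(x,y)=\int_{A_{\tilde M}}\omega(a)\,\chi^\circ_t(h(x^{-1}ay))\,da.$$

**Lemma 4.** *Up to $O(\ell^N/t)$, the weight $u_t(x,y)$ equals $\Phi[e^Y,\chi^\circ_t](0)$ if $\omega|_{A_{\tilde M}}=1$, and equals 0 otherwise.*

*Proof.* We have $|Y_P|\ll\ell$, and both $u_t$ and $\Phi[e^Y,\chi_t^\circ](0)$ are $O((t+\ell)^{a_{\tilde M}})$. This settles the case $\ell\ge\delta't$, for any fixed $\delta'>0$. So assume $\ell<\delta't$. We take $\delta>0$ small compared with the flatness radius $r$ of $\chi^\circ$, and $\delta'$ small compared with $\delta$.

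Let $H=H_M(a)$ lie in the closed chamber of $\tilde P$. Let $Q=LU_Q\supset P$ be the parabolic whose Levi contains exactly those simple roots of $P$ with $\alpha(H)<\delta t$. Then $\mathrm{dist}(H,\mathfrak a_L)\ll\delta t$, and $\alpha(H)\ge\delta t$ for all roots in $U_Q$.

Write $x=ulk$ and $y=\bar ul'k'$ according to $G=U_QLK=\bar U_QLK$. All factors have norm $e^{O(\ell)}$. We have
$$l^{-1}u^{-1}a\bar ul'=z\,(l^{-1}al')\,z',$$
where
$$z=l^{-1}(a\bar ua^{-1})l,\qquad z'=(\bar ul')^{-1}(a^{-1}u^{-1}a)(\bar ul').$$
The conjugations by $a$ are contracting, so $z$ and $z'$ lie within $O(e^{-\varepsilon t})$ of 1. By (F4),
$$h(x^{-1}ay)=h(l^{-1}al')+O(e^{-\varepsilon t}).$$

The point $h(l^{-1}al')$ is $W$-conjugate to the Cartan projection of $l^{-1}al'$ in $L$. That projection has the same $\mathfrak a_L$-component as $H-Y_P$, and both lie within $rt$ of $\mathfrak a_L$. Flatness along $\mathfrak a_L$, and then along $\mathfrak a_{\tilde M}$, gives
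$$\chi_t^\circ(h(l^{-1}al'))=\chi_t^\circ(H-Y_P)=(e^Y*\chi_t^\circ)(H).$$
Only points with $|H|\ll t$ contribute. So (1) and Lemma 2(c) give
$$u_t(x,y)=\sum_{\Lambda:\ e^{\Lambda\circ H}=\omega|_{A_{\tilde M}}}\Phi[e^Y,\chi_t^\circ](\Lambda)+O(e^{-\varepsilon t}).$$
By Lemma 2(b), the terms with $\Lambda\ne0$ total $O(\ell^N/t)$. ∎

**Proposition 5.** *$J_t$ is a polynomial plus $O(1/t)$, and its coefficient of $t^{a_{\tilde G}}$ is $v_0J_{\rm geom}$.*

*Proof.* Apply Weyl's formula to $\mathcal K(g)$ and substitute $y=xg$. Apart from its Weyl group factors, the term of $\tilde T$ is
$$\frac1{\mathrm{vol}(A_{\tilde M}\backslash T^\theta)}\int D(\gamma)\iint_{(A_{\tilde M}\backslash G)^2}\overline{f_1(x^{-1}\gamma x)}f_2(y^{-1}\gamma y)\,\omega(x^{-1}y)\,u_t(x,y)\,dx\,dy\,d\gamma.$$
By Lemmas 3 and 4, this is a polynomial plus $O(1/t)$. The polynomial is zero unless $\omega|_{A_{\tilde M}}=1$.

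In that case, by Lemma 2(b), its coefficient of $t^{a_{\tilde G}}$ is obtained by replacing $u_t$ with $v_0(-1)^{a_{\tilde M}-a_{\tilde G}}v_{\tilde M}(x,y)$. This weight is left $M$-invariant in each variable. Integration over $(A_{\tilde M}\backslash T^\theta)^2$ therefore gives the square of the volume if $\omega|_{T^\theta}=1$, and zero otherwise. ∎

## 6. Truncated Schur orthogonality

This section involves no twisting.

Let $I(\sigma)$ be the space of collections $u=(u_P)_{P\in\mathcal P(M)}$ with $u_P\in I_P(\sigma)$ and $u_{P'}=R_{P'|P}(\sigma)u_P$. An element $s\in W$ carries $I(\sigma)$ to $I(s\sigma)$.

Assume $m(\sigma)\ne0$ and put $\eta_Q=r_Q/|r_Q|$. For $e=u\otimes\bar v\in I(\sigma)\otimes\overline{I(\sigma)}$, define
$$\varphi(g,e)=m(\sigma)^{1/2}(v,I(\sigma,g)u).$$
For $Q=LU_Q\supset M$ and $k,k'\in K$, define $e_Q(k,k')=\eta_Q(\sigma)\,u^L\otimes\overline{v^L}\in I^L(\sigma)\otimes\overline{I^L(\sigma)}$ by
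$$u^L_{P'}=u_{P'\bar U_Q}(\cdot\,k')|_{K\cap L},\qquad v^L_{P'}=v_{P'U_Q}(\cdot\,k)|_{K\cap L}.$$
By (F1), the operation $e\mapsto e_Q$ is transitive in $Q$ and compatible with $W$. For $P\in\mathcal P(M)$, it gives $e_P=\eta_P(\sigma)u_{\bar P}\otimes\bar v_P$, an element of $L^2(K\times K,\sigma\otimes\bar\sigma)$.

The normalizing factors in (F3) multiply to $r_Q(s\sigma)$, and $m^{1/2}r_Q=\eta_Q\,(m^L)^{1/2}$. So (F3) reads
$$\varphi(k^{-1}ak',e)=\kappa^{-1}\delta_Q(a)^{-1/2}\sum_s\varphi^L\big(a,(se)_Q(k,k')\big)+\text{error},\tag{4}$$
with an error of the same form as there.

Take a second datum $M'$, $\sigma'=\sigma'^0_{\lambda'}$, $e'$. For a $W$-invariant $\chi$, flat along all the $\mathfrak a_L$, put
$$\Omega_\chi=\int_G\chi(h(g))\,\varphi(g,e)\overline{\varphi(g,e')}\,dg,$$
$$\Psi_\chi=\sum_{P\supset P_0}\ \sum_{s,s'}\ \sum_\Lambda\frac{\hat\nu_P(\Lambda)}{q_P(\Lambda)}\big((s'e')_P,(se)_P\big).$$
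The terms of $\Psi_\chi$ are as follows.

- The classes $s\in W/W^M$ and $s'\in W/W^{M'}$ satisfy $sM=s'M'=M_P$.
- The point $\Lambda\in i\mathfrak a_{M_P}^*$ runs over the solutions of $s\sigma\simeq(s'\sigma')_\Lambda$. These form a coset of a discrete group, or the empty set.
- A unitary isomorphism identifies the two tensor products canonically.
- The function $\nu_P$ is formed from $\chi|_{\mathfrak a_{M_P}}$.

Call $(\sigma,\sigma')$ *generic* if $m(\sigma)m(\sigma')\ne0$ and no such $\Lambda$ lies on a root hyperplane. This is an open dense condition.

**Proposition 6.** *Fix $C\ge1$. Let $t\ge1$, and let $\chi\in C_c^\infty(\mathfrak a_0)$ be $W$-invariant, bounded by 1, supported in $|H|\le Ct$, and $t/C$-flat along every $\mathfrak a_L$. Then for generic pairs, uniformly in $t$ and $\chi$,*
$$\Omega_\chi-\Psi_\chi\ll e^{-\varepsilon t}(1+|\lambda|+|\lambda'|)^N\|e\|\|e'\|.$$

*Proof.* We use induction on $\dim G$.

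*Step 1: $\chi$ vanishes within distance $t/C$ of $\mathfrak a_G$.*

Let $X$ be a dominant point of the compact set
$$Z=\{H:\ |H|\le C,\ \mathrm{dist}(H,\mathfrak a_G)\ge1/C\}.$$
It lies in the chamber of a standard parabolic $Q=LU_Q\ne G$. Let $\mathcal B$ be a small closed ball about $X$ that meets only the root hyperplanes through $X$ and is disjoint from its other $W$-translates.

For small $\delta$, the function $\beta=\sum_{X'\in WX}\chi^\circ_\delta(\cdot-X')$ is $W$-invariant, flat along every $\mathfrak a_{L'}$, supported in $W\mathcal B$, and equal to 1 near $WX$. Finitely many such functions give a flat partition of unity $\beta_i\prod_{j<i}(1-\beta_j)$ on $Z$.

Scale this partition by $t$. After enlarging $C$, we may assume that $\chi$ is supported in $W\cdot t\mathcal B$. Then $\chi^L=1_{t\mathcal B}\chi$ satisfies the hypotheses for $L$.

On $t\mathcal B$, dominance for $G$ and for $L$ are equivalent, and the other balls miss the dominant chamber. Insert (4) and the formula for $j^G$ into the Cartan integral. The factors $\kappa^2\delta_Q$ cancel, and the domain has volume polynomial in $t$. Up to the allowed error, we get
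$$\Omega_\chi(e,e')=\sum_{s,s'}\iint_{K\times K}\Omega^L_{\chi^L}\big((se)_Q(k,k'),(s'e')_Q(k,k')\big)\,dk\,dk',\tag{5}$$
where $s,s'\in W^L\backslash W$ carry $M,M'$ into $L$.

The identity (5) holds exactly for $\Psi$. Indeed, $\nu_P=0$ unless $P\subset Q$. If $P\subset Q$, then $q_P=p\,q^L_{P\cap L}$ for a polynomial $p$, and $\nu_P=p(-\partial)\nu^L_{P\cap L}$. Hence
$$\hat\nu_P/q_P=\hat\nu^L_{P\cap L}/q^L_{P\cap L}.$$
Now split the sums over $s,s'$ in $\Psi_\chi$ into $W^L$-cosets and use the transitivity of $e\mapsto e_Q$. The induction hypothesis for $L$ completes Step 1.

*Step 2: dilation.*

For general $\chi$, write $H=H_G+H^G$ with $H_G=p_{\mathfrak a_G}H$, and put $\chi^{(n)}(H)=\chi(H_G+2^{-n}H^G)$. By flatness along $\mathfrak a_G$, Step 1 applies to $\frac12(\chi^{(n+1)}-\chi^{(n)})$, with parameters $2^nt$ and $2C$.

Since $\sum_ne^{-\varepsilon2^nt}\ll e^{-\varepsilon t}$, the sequence $\Omega_{\chi^{(n)}}-\Psi_{\chi^{(n)}}$ converges locally uniformly. Its limit differs from $\Omega_\chi-\Psi_\chi$ by the allowed error.

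*Step 3: the limit is zero.*

Put $\zeta=\chi|_{\mathfrak a_G}$. Then $\chi^{(n)}(h(g))\to\zeta(H_G(g))$ boundedly.

If $M=M'=G$, dominated convergence gives
$$\Omega_{\chi^{(n)}}\to\int_G\zeta(H_G(g))\,\varphi(g,e)\overline{\varphi(g,e')}\,dg.$$
Apply (1) on $A_G$ and then Schur orthogonality on $A_G\backslash G$. The result is $\sum_{\sigma\simeq\sigma'_\Lambda}\hat\zeta(\Lambda)(e',e)$, which equals $\Psi_{\chi^{(n)}}$ for every $n$.

Otherwise, only $P\ne G$ occurs in $\Psi$. Passing to $\chi^{(n)}$ replaces $\hat\nu_P(\Lambda)$ by $\hat\nu_P(\Lambda_G+2^n\Lambda^G)$. So $\Psi_{\chi^{(n)}}\to0$ locally uniformly on generic pairs. Keeping the vectors constant in fixed compact models, we see that $\Omega_{\chi^{(n)}}$ tends locally uniformly to a continuous function $\Omega_\infty(\lambda,\lambda')$.

Integrate this against $\beta(\lambda)\overline{\beta'(\lambda')}$, with $\beta,\beta'$ smooth and supported near a generic pair. The result is $\int_G\zeta(H_G(g))\,\phi\,\overline{\phi'}\,dg$, for wave packets $\phi,\phi'\in L^2(G)$.

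By genericity and (F2), $e^{\Lambda\circ H_G}\phi$ is orthogonal to $\phi'$ for every $\Lambda\in i\mathfrak a_G^*$. Fourier inversion for $\zeta$ shows that the integral is zero. Hence $\Omega_\infty=0$. ∎

## 7. The spectral expansion

### The main term as a family

Replace $(P,s,s')$ in $\Psi_\chi$ by $(s^{-1}P,w)$, where $w=s^{-1}s'$. We obtain a sum over $w\in W/W^{M'}$ with $wM'=M$, over $\Lambda$ with $\sigma\simeq(w\sigma')_\Lambda$, and over $P\in\mathcal P(M)$.

Fix $w$ and $\Lambda$. Put $\rho=w\sigma'$, identify $\sigma$ with $\rho_\Lambda$, and choose any $S\in\mathcal P(M)$. The compact models identify both $I(\sigma)$ and $I(\sigma')$ with the space of $I_S(\rho)$.

For $e=u\otimes\bar v$ and $e'=u'\otimes\bar v'$, the maps $X_1=(v',\cdot)v$ and $X_2=(u',\cdot)u$ from $I(\sigma')$ to $I(\sigma)$ become endomorphisms $B_1,B_2$ of this space. Put
$$b_P=r_P/r_S=\eta_P/\eta_S,\qquad\mathcal R_P(\Lambda)=R_{P|S}(\rho)^{-1}R_{P|S}(\rho_\Lambda),$$
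and define
$$c_P(\rho,B;\Lambda)=\frac{b_P(\rho_\Lambda)}{b_P(\rho)}\ \overline{\mathrm{tr}(\mathcal R_P(\Lambda)B_1)}\ \mathrm{tr}(\mathcal R_{\bar P}(\Lambda)B_2).\tag{6}$$
For fixed $\rho$ and $B$, this is a tame family in $\Lambda$. Indeed, crossing the wall of $\alpha$ introduces only factors that depend on $\Lambda$ through $\Lambda(\alpha^\vee)$.

By the formula for $e_P$, the $(w,\Lambda)$-term of $\Psi_\chi$ is
$$\frac{\eta_S(\sigma)}{\eta_S(\rho)}\,\Phi[c(\rho,B),\chi](\Lambda).\tag{7}$$
The expression (7) has no singularities in $\Lambda$. By (2) and Lemma 2(b), its sum over $w,\Lambda$ is continuous wherever $m(\sigma)m(\sigma')\ne0$. So Proposition 6, with main term (7), holds for all such pairs.

The integrand of $\Omega_\chi$ satisfies
$$\varphi(g,e)\overline{\varphi(g,e')}=\big(m(\sigma)m(\sigma')\big)^{1/2}\,\mathrm{tr}\big(X_1^*\,I(\sigma,g)\,X_2\,I(\sigma',g)^{-1}\big).$$
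By sesquilinearity, the proposition applies to arbitrary maps $X_1,X_2$ supported on our finite set of $K$-types.

### Application to the kernel

Write $f_i^\gamma(x)=f_i(x\gamma)$. Put $\pi=I(\sigma)$, $X_i=\pi(f_i^{\gamma_0})$ and $\pi'=\omega^{-1}\cdot(\pi\circ\theta)$. By (F2),
$$\mathcal K(g)=\sum_M\frac{|W^M|}{|W|}\int_{\Pi_2(M)}\mathrm{tr}\big(X_1^*\,\pi(g)\,X_2\,\pi'(g)^{-1}\big)\,m(\sigma)\,d\sigma.$$
The map $N_{\gamma_0}$ identifies $\pi'$ with $I(\sigma')$, where $\sigma'=\sigma^{\gamma_0}$. By transport of structure, $m(\sigma')=m(\sigma)$.

The elements $w$ correspond to the classes $\tilde w\in\tilde W(M)$ of $\gamma=\gamma_0w^{-1}$, and then $\rho=\sigma^\gamma$. Up to a scalar of modulus 1, the identification $I_S(\rho)\to\pi'$ is $U_\gamma(\sigma)I_S(\rho,w)$. Therefore
$$B_i=I_S(\sigma,f_i^\gamma)\,U_\gamma(\sigma),\tag{8}$$
up to a common scalar of modulus 1, which cancels in (6).

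Put $\mathsf s(\sigma)=\eta_S(\sigma)/\eta_S(\sigma^\gamma)$. It is a constant times a product of quotients $r_{\pm\tilde w\alpha}(\sigma)/r_\alpha(\sigma^\gamma)$ of constant modulus. So it is tame, by (F1).

The $X_i$ decrease rapidly, so the error in Proposition 6 is integrable over $\sigma$. We obtain
$$J_t=\sum_M\frac{|W^M|}{|W|}\sum_{\tilde w\in\tilde W(M)}\int_{\Pi_2(M)}\mathsf s(\sigma)\sum_{\Lambda:\ \sigma\simeq(\sigma^\gamma)_\Lambda}\Phi[c(\sigma^\gamma,B),\chi_t^\circ](\Lambda)\,d\sigma+O(e^{-\varepsilon t}).\tag{9}$$

### Localization at the fixed points

Fix $M$ and $\tilde w$. The fixed space $E=\mathfrak a_M^{\tilde w}$ equals $\mathfrak a_{\tilde L}$, where $\tilde L\ni\gamma$ is the centralizer in $\tilde G$ of the corresponding split torus. Choose $\tilde P\in\mathcal P(\tilde L)$ and take $S\subset P$.

Replacing $\sigma$ by $\sigma_\mu$ replaces a solution $\Lambda$ by $\Lambda+(1-\tilde w^{-1})\mu$. This leaves $\Lambda|_E$ unchanged. Only finitely many orbits occur, and in the $p$-adic case $E$ is rational for the period lattice. So the values $\Lambda|_E$ form a closed discrete set.

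The terms with $\Lambda|_E\ne0$ therefore have $|\Lambda|$ bounded below. By Lemma 2(b), they contribute $O(1/t)$.

Since $1-\tilde w^{-1}$ is invertible on $E^\perp$, each remaining pair is uniquely of the form
$$\big(\sigma_\mu,\ (1-\tilde w^{-1})\mu\big),\qquad\sigma\in\Pi_2(M)^{\tilde w},\quad\mu\in iE^\perp.$$
The fixed set $\Pi_2(M)^{\tilde w}$ is a union of $iE^*$-orbits and carries the measure coming from $iE^*$.

For $\Lambda\in i\mathfrak a_M^*$, define $\mu=\mu(\Lambda)\in iE^\perp$ by requiring that $(1-\tilde w^{-1})\mu$ be the $iE^\perp$-component of $\Lambda$. For $\sigma$ fixed by $\tilde w$, with $A:\sigma\to\sigma^\gamma$, let $B_i(\mu)$ be the operator (8) at $\sigma_\mu$, composed with $A$. Put
$$d^\sigma_{P'}(\Lambda)=\mathsf s(\sigma_\mu)\,c_{P'}\big(\sigma_{\tilde w^{-1}\mu},B(\mu);\Lambda\big),\qquad P'\in\mathcal P(M).$$
This is a tame family. For archimedean $F$ its bounds decrease rapidly in $\sigma$; for $p$-adic $F$ they are uniform and $\sigma$ ranges over a compact set.

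The substitution $\mu=\mu(\Lambda)$ commutes with forming $\Phi$. This is clear off the root hyperplanes, and holds on them by continuity. So, up to $O(1/t)$, the integral in (9) is
$$\frac1{|\det(1-\tilde w)_{\mathfrak a_M/E}|}\int_{\Pi_2(M)^{\tilde w}}\int_{iE^\perp}\Phi[d^\sigma,\chi^\circ_t](\Lambda)\,d\Lambda\,d\sigma.$$
By Lemma 2(d) and (b), this is a polynomial plus $O(1/t)$. Its coefficient of $t^{a_{\tilde G}}$ is the absolutely convergent integral
$$\frac{v_0}{|\det(1-\tilde w)_{\mathfrak a_M/E}|}\int_{\Pi_2(M)^{\tilde w}}(d^\sigma|_E)_E(0)\,d\sigma.\tag{10}$$

### Identification of the integrand

For $\Lambda\in iE^*$ we have $\mu=0$ and $B_i(0)=\tilde\pi(f_i)$. Discarding a null set, assume that $r_\alpha(\sigma)$ is finite for all roots outside $L$.

Let $\tilde Q\in\mathcal P(\tilde L)$. On $iE^*$ we have $\mathcal R_{\overline{S_Q}}=\mathcal R_{S_{\bar Q}}$, because both parabolics lie in $\bar Q$. Also
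$$b_{S_Q}=r_Q/r_P,\qquad\overline{r_{Q|P}}\,r_{\bar Q|P}=r_Q,\qquad\mu_{Q|P}\,\mu_{\bar Q|P}=\mu_{\bar P|P}.$$
Substituting in (6) gives
$$c_{S_Q}(\sigma,B(0);\Lambda)=\frac{r_P(\sigma)\,\mu_{\bar P|P}(\sigma)}{r_P(\sigma_\Lambda)\,\mu_{\bar P|P}(\sigma_{\Lambda/2})}\ \mathcal J_{\bar Q}(\Lambda).$$
The fraction is independent of $Q$ and equals 1 at $\Lambda=0$. Passing to the opposite chamber multiplies $q_{\tilde Q}$ by $(-1)^{a_{\tilde L}-a_{\tilde G}}$.

It remains to compute $\mathsf s(\sigma)$. By (F1), near $\mu=0$,
$$r_S(\sigma_\mu)^{-1}=u(\mu)\prod_\alpha\mu(\alpha^\vee),\qquad u(0)\ne0,$$
where $u$ is smooth and $\alpha$ runs over the positive roots with $r_\alpha(\sigma)=\infty$. The element $\tilde w$ permutes these roots up to sign. Hence $\mathsf s(\sigma_\mu)=r_S(\sigma_\mu)/r_S(\sigma_{\tilde w^{-1}\mu})$ tends to $\mathrm{sgn}_\sigma(\tilde w)$. Altogether,
$$(d^\sigma|_E)_E(0)=(-1)^{a_{\tilde L}-a_{\tilde G}}\,\mathrm{sgn}_\sigma(\tilde w)\,J_{\tilde L}\big(M,\sigma,W_0^L(\sigma)\tilde w\big).\tag{11}$$

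## 8. End of the proof

Compare Proposition 5 with (9)–(11). Group the $\tilde w$ by their Levi space $\tilde L$ and then by their coset $\tilde r$. This gives
$$J_{\rm geom}=\sum_{\tilde L:\ L\supset M_0}\frac{|W^L|}{|W|}(-1)^{a_{\tilde L}-a_{\tilde G}}\int\frac{|W^M||W_0^L(\sigma)|}{|W^L|}\,\iota(\tau)\,J_{\tilde L}(\tau)\,d\tau.$$
The integral runs over all discrete triples for $\tilde L$, with measure locally equal to $d\lambda$. Three observations turn the right side into $J_{\rm spec}$.

1. *Inessential triples contribute zero.* An operator induced from a self-intertwiner of $I^L(\sigma)$ commutes with each $\mathcal M_Q$. If it conjugates $\tilde\pi$ into $z\tilde\pi$ with $z\ne1$, then $\mathrm{tr}(\mathcal M_Q\tilde\pi(f_i))=0$.

2. *Each $\Gamma$-orbit receives the factor $1/n(\tau)$.* The integral over the orbit of $\tau$ is $|W^L|/|\Gamma_\tau|$ times the integral over $i\mathfrak a^*_{\tilde L,F}$.

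3. *The two sums over Levi spaces agree.* Let $X(\tilde L)$ be invariant under conjugation. Counting parabolic spaces shows that both
$$\sum_{L\supset M_0}\frac{|W^L|}{|W|}X(\tilde L)\qquad\text{and}\qquad\sum_{\tilde L\supset\tilde M_0}\frac{|\tilde W^L|}{|\tilde W^G|}X(\tilde L)$$
equal the sum of $X(\tilde L)/|\mathcal P(\tilde L)|$ over the standard parabolic spaces $\tilde LU$.

This proves the theorem for $K$-finite functions, and so completely for $p$-adic $F$.

**Removing $K$-finiteness.** Let $F$ be archimedean. The $K$-finite functions are dense in $C_c^\infty(\tilde G)$, and $J_{\rm geom}$ is continuous by Lemma 3. It suffices to show that $J_{\rm spec}$ converges absolutely and is continuous.

By (11) and (2), $J_{\tilde L}(\tau)$ is bounded by finitely many derivatives of (6), with $B_i=\tilde\pi(f_i)$. For a $K$-type $\xi$, let $\|\sigma,\xi\|$ be 1 plus the norms of the infinitesimal characters of $\sigma$ and $\xi$. We have the following bounds.

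- Each derivative of $R_{P|S}$ at $\sigma$ is $O(\|\sigma,\xi\|^N)$ on the $\xi$-isotypic space, for some $N$ [A4, Lemma 2.1].
- The derivatives of $b_P$ satisfy a bound of the same kind. By the formulas of [A2, §3], $r_\alpha/r_{-\alpha}$ is a product of boundedly many factors $(n-z)/(n+z)$ and at most one Gamma quotient from a finite list. Here $z$ is imaginary and $n$ lies in a fixed discrete subgroup of $\mathbb R$.
- The projection of $\tilde\pi(f_i)$ to the $\xi$-isotypic space is $O(\|\sigma,\xi\|^{-N})$ for every $N$, with a continuous seminorm of $f_i$ as constant. This follows by applying to $f_i$ the centre of the enveloping algebra and the Casimir operator of $K$.

The dimensions of the isotypic spaces grow polynomially. So do the numbers of $K$-types and of discrete series orbits of bounded norm. Hence $J_{\rm spec}$ converges absolutely and is continuous in $(f_1,f_2)$. The theorem follows. ∎
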